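# Entropy of convolution channels on quantum hypergroups: a tangent-line proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arhancet proved that convolution by a density $f$ on a finite quantum group, or on a finite-dimensional co-amenable quantum hypergroup, has minimum output entropy and completely bounded minimal entropy both equal to the entropy of $f$. He deduced this from a description of the multipliers $L^1\to L^p$ and their automatic complete boundedness. We derive both theorems, the second for all semifinite traces and all $1<p\le\infty$, from one elementary fact: the operator function $X\mapsto X^s$, $0<s<1$, lies below its tangents.

## 1. The theorems

### Setting

Let $M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Write $L^p=L^p(M,\tau)$, $L^\infty=M$ and $M_0=L^1\cap M$. Throughout, $1/p+1/q=1$.

Let $\Delta:M\to M\bar\otimes M$ be normal, unital, completely positive and coassociative. Let $R$ be a trace-preserving involutive $*$-antiautomorphism of $M$. The bilinear form $\langle f,h\rangle=\tau(fR(h))$ is symmetric, and the formula

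$$\langle f\star g,h\rangle=\langle g\otimes f,\Delta h\rangle\qquad(f,g\in L^1,\ h\in M)\tag{1}$$

makes $L^1$ a Banach algebra. Following [1], these data form a (normalized) *quantum hypergroup* if

$$\langle f\star g,h\rangle=\langle f,g\star h\rangle\qquad(f,g,h\in M_0).\tag{2}$$

The hypergroup is *co-amenable* if $L^1$ has an approximate unit $(u_j)$ with $\|u_j\|_1\le1$. Every finite quantum group is an example.

Flipping the two legs of $\Delta$ reverses $\star$ and preserves (2). Every statement about $f\star x$ therefore has a mirror image about $x\star f$.

The letter $A$ denotes a finite-dimensional C\*-algebra with a faithful trace, and $\operatorname{Tr}$ is the product trace on $A\otimes M$. We identify $a\in A$ with $a\otimes1$ and put $x_A=(\mathrm{id}\otimes\tau)(x)$. A *density* is a positive element of trace one. Its entropy $H(x)$ is the trace of $-x\log x$.

For a channel $T$ on a finite-dimensional $M$, let $H_{\min}(T)$ be the minimum of $H(Tx)$ over densities $x$. The completely bounded minimal entropy $H_{\mathrm{cb,min}}(T)$ has two standard expressions:

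$$\lim_{p\downarrow1}\frac{1-\|T\|^p_{\mathrm{cb},L^1\to L^p}}{p-1}
\qquad\text{and}\qquad
\inf_{A,x}\Big[H\big((\mathrm{id}\otimes T)x\big)-H(x_A)\Big].\tag{3}$$

Here $x$ runs over the densities of $A\otimes M$. The first expression is the definition in [1]; for the second see [7]. We compute both and do not assume that they agree. The classical capacity is $C(T)=\lim_k\chi(T^{\otimes k})/k$, where $\chi$ is the Holevo quantity.

### Statements

**Theorem 1 (entropy).** *Let $M$ be a finite-dimensional quantum hypergroup, let $f$ be a density, and let $Tx=f\star x$.*

*(a) For every $A$ and every density $x\in A\otimes M$,*

$$H\big((\mathrm{id}\otimes T)x\big)-H(x_A)\ \ge\ H(f).\tag{4}$$

*Consequently $C(T)\le\log\tau(1)-H(f)$.*

*(b) If $M$ is co-amenable, then every convolution channel is of this form, and with either expression in (3),*

$$H_{\mathrm{cb,min}}(T)=H_{\min}(T)=H(f).$$

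A *left multiplier* is a linear map $T:L^1\to L^p$ with $T(x\star y)=T(x)\star y$. A *two-sided multiplier* is a pair $(T,T')$ of linear maps with $x\star T(y)=T'(x)\star y$. Its norm is $\max(\|T\|,\|T'\|)$.

**Theorem 2 (multipliers).** *Let $M$ be any quantum hypergroup.*

*(a) For $1\le p\le\infty$ and $f\in L^p$, the map $x\mapsto f\star x$ from $L^1$ to $L^p$ has completely bounded norm at most $\|f\|_p$.*

*(b) Let $M$ be co-amenable and $1<p\le\infty$. The bounded left multipliers are exactly the maps $Tx=f\star x$ with $f\in L^p$. The element $f$ is unique, and*

$$\|T\|=\|T\|_{\mathrm{cb}}=\|f\|_p.$$

*The mirror statement holds for right multipliers. The map $f\mapsto(f\star\cdot\,,\ \cdot\star f)$ is an isometry onto the bounded two-sided multipliers.*

### Previous proofs

These theorems are due to Arhancet [1, §§4.1, 4.2, 5.2]. His proof of Theorem 2(a) uses dual matrix-normed modules, the operator space projective tensor product and bilinear complex interpolation. It is written for finite traces, with the semifinite case left to the reader.

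He reaches $H_{\min}$ through the derivative formula of Amosov, Holevo and Werner [2]. This step uses the theorem that a completely positive map attains its norm on positive elements [4], followed by a uniform convergence argument.

Related results were also obtained by interpolation. Gao, Junge and LaRacuente [10] computed the completely bounded entropy of quantum group channels on matrix algebras, a formula they credit to unpublished work of Junge, Neufang and Ruan. Huang, Liu and Wu [11] proved Young's inequality for finite traces without a reference system. They also proved (4) for $A=\mathbb C$.

One could instead quote the data-processing inequality for the sandwiched Rényi divergence [5, 9], or the Araki–Lieb–Thirring inequality [3, 12]. Either choice moves the difficulty into the quoted theorem.

### What is new

The contribution is the proof. On a classical group, both theorems follow from the scalar inequality

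$$\frac{(\sum_i\lambda_ib_i)^p}{(\sum_ib_i)^{p-1}}\le\sum_i\lambda_i^pb_i .$$

We show that its textbook proof by a tangent line works for noncommuting $b_i$, for every $p>1$ (Lemma 3). The resulting inequality is a known case of data processing, but we have not seen this proof of it.

That lemma replaces the modules, the projective tensor product and the bilinear interpolation. It also gives (4) directly, so the derivative formula for $H_{\min}$ and its supporting results are not needed. The only trace inequality we quote is Hölder's, and semifinite traces need no separate argument. Operator space theory appears only in the standard description of the completely bounded norm, recalled in Section 5.

Our hypotheses differ from the wording of [1] in two places.

* The faithfulness of convolution, assumed there for uniqueness in Theorem 2(b), is automatic.
* Co-amenability is omitted from the statement of the entropy theorem in [1], although the proof there uses it. It cannot be dropped (Remark 1).

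## 2. The tangent-line lemma

**Lemma 3.** *Let $N$ be a von Neumann algebra with a normal semifinite faithful trace $\operatorname{Tr}$. Let $B_1,\dots,B_m\in N$ be positive with finite trace, and let $r\in N$ be positive and invertible with $\sum_iB_i\le r$. Then, for $1<p<\infty$ and $\lambda_i>0$,*

$$\Big\|r^{-\frac1{2q}}\Big(\sum_i\lambda_iB_i\Big)r^{-\frac1{2q}}\Big\|_p^p\le\sum_i\lambda_i^p\operatorname{Tr}B_i .$$

*Proof.* Put $s=1/q$, so that $1-s=1/p$ and $ps=p-1$.

*The tangent.* This step is the classical operator concavity of $t^s$ [6, Ch. V], and we include its proof. With $d\mu(v)=\pi^{-1}\sin(\pi s)\,v^s\,dv$ on $(0,\infty)$,

$$t^s=\int\Big(\frac1v-\frac1{t+v}\Big)d\mu(v),\qquad st^{s-1}=\int\frac{d\mu(v)}{(t+v)^2}.$$

Define a positive linear map on $N$ by

$$D(X)=\int(r+v)^{-1}X(r+v)^{-1}\,d\mu(v).$$

The integral converges in norm, and also in $L^1(N)$ when $X\in L^1(N)$. The second scalar formula gives $D(r)=sr^s$. Together with cyclicity of the trace, it gives

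$$\operatorname{Tr}\big(r^{1-s}D(X)\big)=s\operatorname{Tr}X\qquad(X\in N\cap L^1(N)).\tag{5}$$

For $X\ge0$, put $P=(r+v)^{-1}$ and $Q=(X+v)^{-1}$. Then

$$P(X-r)P-(P-Q)=(P-Q)Q^{-1}(P-Q)\ge0 .$$

Integrating gives $X^s-r^s\le D(X-r)$, that is,

$$X^s\le\tfrac1p\,r^s+D(X).\tag{6}$$

*The estimate.* Put $C_i=r^{-s/2}B_ir^{-s/2}$ and $Y=\sum_i\lambda_iC_i$. Apply (6) to $X=(Y/\lambda_i)^p$ and multiply by $\lambda_i^p$:

$$\lambda_iY^{p-1}\le\tfrac1p\,\lambda_i^p\,r^s+D(Y^p).$$

The last term is positive and does not depend on $i$. Take the trace against $C_i$ and sum over $i$. Since $\operatorname{Tr}(C_ir^s)=\operatorname{Tr}B_i$ and $\sum_iC_i\le r^{1-s}$, formula (5) yields

$$\operatorname{Tr}Y^p\le\tfrac1p\sum_i\lambda_i^p\operatorname{Tr}B_i+\tfrac1q\operatorname{Tr}Y^p .$$

As $\operatorname{Tr}Y^p$ is finite, this is the claim. ∎

## 3. The convolution estimate

We fix the input $x$ and regard the output $f\star x$ as a function of $f$. This viewpoint is familiar for environment-parametrized channels [15].

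For $f\in M$ and $x\in L^1$, define $f\star x=(\mathrm{id}\otimes\langle x,\cdot\rangle)\Delta f\in M$. By (1), this means

$$\langle f\star x,y\rangle=\langle f,x\star y\rangle\qquad(y\in L^1).\tag{7}$$

By (2) and continuity in $x$, this agrees with the product of $L^1$ when $f\in M_0$. Thus $\|f\star x\|_p\le\|f\|_p\|x\|_1$ for $p=1$ and $p=\infty$.

For $x\in A\otimes L^1$, let convolution act on the second leg. Since $\Delta$ is unital,

$$1\star x=x_A,\qquad (f\star x)_A=\tau(f)\,x_A\quad(f\in L^1).\tag{8}$$

Moreover,

$$x\ge0\ \Longrightarrow\ f\mapsto f\star x\ \text{ is completely positive from }M\text{ to }A\otimes M.\tag{9}$$

Indeed, up to the order of the legs this map is $(\mathrm{id}\otimes\theta)\Delta$, where $\theta(h)=(xR(h))_A$. The normal map $\theta$ is completely positive because $\theta(h_i^*h_j)=\big(R(h_i)^*\,x\,R(h_j)\big)_A$.

**Proposition 4.** *Let $1\le p\le\infty$ and $0\le f\in M_0$; for $p=\infty$, allow any $0\le f\in M$. Let $0\le x\in A\otimes L^1$ with $\operatorname{Tr}x\le1$, and let $r\in A$ be invertible with $r\ge x_A$. Then*

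$$\big\|r^{-\frac1{2q}}(f\star x)\,r^{-\frac1{2q}}\big\|_p\le\|f\|_p.\tag{10}$$

*Proof.* By (8) and (9), we have $0\le f\star x\le\|f\|_\infty r$, and $\operatorname{Tr}(f\star x)\le\tau(f)$ if $f\in M_0$. This settles $p=\infty$ and $p=1$.

Let $1<p<\infty$. Suppose first that $f=\sum_i\lambda_ie_i$ is a finite sum, with $\lambda_i>0$ and orthogonal projections $e_i$ of finite trace. The elements $B_i=e_i\star x$ are positive, and

$$\sum_iB_i\le1\star x\le r,\qquad \operatorname{Tr}B_i\le\tau(e_i).$$

Lemma 3 now gives (10).

For general $f$, round its spectrum down to multiples of $2^{-k}$. This gives finite sums $f_k$ with $f_k\to f$ and $f_k\star x\to f\star x$ in both the $1$-norm and the $\infty$-norm, hence in the $p$-norm. ∎

## 4. Proof of Theorem 1

By (8) and (9), $T$ is a channel.

**(a)** Cutting $A$ down by the support of $x_A$, we may assume that $r=x_A$ is invertible. Let $\omega=f\star x$. By (8), $\omega_A=r$. Put

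$$Z_p=\omega^{1/2}\,r^{\frac1p-1}\,\omega^{1/2}.$$

Since $W^*W$ and $WW^*$ have the same $p$-norm, (10) says that

$$\operatorname{Tr}Z_p^{\,p}\le\tau(f^p)\qquad(p\ge1).$$

Both sides equal $1$ at $p=1$, so their derivatives there satisfy the same inequality. On the support of $\omega$, the element $Z_p$ is invertible and smooth in $p$. The derivative of the left side at $p=1$ is therefore

$$\operatorname{Tr}(Z_1\log Z_1)+\operatorname{Tr}Z_1'=\operatorname{Tr}(\omega\log\omega)-\operatorname{Tr}(\omega\log r)=-H(\omega)+H(r).$$

The derivative of the right side is $-H(f)$. This proves (4).

For the capacity, let $z$ be a density in $M^{\otimes k}$. Apply (4) with $A=M^{\otimes(k-1)}$ and $x=(T^{\otimes(k-1)}\otimes\mathrm{id})z$. Induction gives $H(T^{\otimes k}z)\ge kH(f)$.

Every density in $M^{\otimes k}$ has entropy at most $k\log\tau(1)$. The Holevo quantity is the supremum of the entropy of an average output minus the average of the output entropies. Hence $\chi(T^{\otimes k})\le k(\log\tau(1)-H(f))$.

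**(b)** A cluster point $u$ of $(u_j)$ is a unit for $\star$, with $\|u\|_1\le1$. By (8), $\tau(u)=1$, so $u$ is a density. If $x\mapsto f\star x$ is a channel, then $f=f\star u$ is therefore a density.

For any density $a\in A$, the input $a\otimes u$ has output $a\otimes f$ and gives equality in (4). So the second expression in (3) equals $H(f)$. Taking $A=\mathbb C$ gives $H_{\min}(T)=H(f)$.

Finally, Theorem 2 gives $\|T\|^p_{\mathrm{cb},L^1\to L^p}=\tau(f^p)$. So the first expression in (3) also equals $H(f)$. ∎

## 5. Proof of Theorem 2

### The completely bounded norm

We use Pisier's standard description [13, Theorem 1.5 and Lemma 1.7], which is also the working definition in [7, §3.1]. For an operator space $E$, let $S^p_n(E)$ be $\mathbb M_n\otimes E$ with the norm

$$\inf\{\|c\|_{2p}\,\|w\|_{\mathbb M_n(E)}\,\|d\|_{2p}:\ z=cwd,\ \ c,d\in\mathbb M_n\}.$$

For every linear map $T:E\to F$,

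$$\|T\|_{\mathrm{cb}}=\sup_n\|\mathrm{id}\otimes T:S^1_n(E)\to S^1_n(F)\|.$$

The canonical operator space structure on $L^p$, which is the one used in [1], satisfies $S^p_n(L^p)=L^p(\mathbb M_n\otimes M)$; see [13] and [14, Ch. 7].

For scalar matrices, $\|ac\|_2\le\|a\|_{2q}\|c\|_{2p}$. Hence $\|T\|_{\mathrm{cb},L^1\to L^p}\le K$ provided that, for every $n$ and every $x\in\mathbb M_n\otimes L^1$ with $\|x\|_1<1$, we can write

$$(\mathrm{id}\otimes T)x=ayb,\qquad a,b\in\mathbb M_n,\quad \|a\|_{2q},\|b\|_{2q}\le1,\quad \|y\|_p\le K.\tag{11}$$

### Part (a)

For positive $f$ and $x$, estimate (10) already gives such a factorization. The general case follows by the usual $2\times2$ trick, as in [4].

Take $A=\mathbb M_n$, let $\|x\|_1<1$, and let $f\in M_0$ (or $f\in M$ if $p=\infty$). By polar decomposition,

$$\tilde f=\begin{pmatrix}|f^*|&f\\f^*&|f|\end{pmatrix}\ge0,\qquad
\tilde x=\begin{pmatrix}|x^*|&x\\x^*&|x|\end{pmatrix}\ge0 .$$

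By (9) applied to $\tilde x$, the $4\times4$ block matrix $[\tilde f_{ij}\star\tilde x_{kl}]$ is positive. So is its principal submatrix $[\tilde f_{ij}\star\tilde x_{ij}]$.

Choose invertible densities $r_1\ge|x^*|_A$ and $r_2\ge|x|_A$ in $\mathbb M_n$. This is possible because $\|x\|_1<1$. Put

$$a=r_1^{1/(2q)},\qquad b=r_2^{1/(2q)},\qquad y=a^{-1}(f\star x)b^{-1}.$$

Then $\|a\|_{2q}=\|b\|_{2q}=1$, and

$$\begin{pmatrix}a^{-1}(|f^*|\star|x^*|)a^{-1}&y\\y^*&b^{-1}(|f|\star|x|)b^{-1}\end{pmatrix}\ge0 .$$

By (10), both diagonal entries have $p$-norm at most $\|f\|_p$. Write this matrix as $[w_i^*w_j]$, where $w_1,w_2$ are the columns of its square root. Hölder's inequality gives

$$\|y\|_p\le\|w_1\|_{2p}\|w_2\|_{2p}\le\|f\|_p.$$

This is (11) with $K=\|f\|_p$.

For $p<\infty$, convolution and this bound now extend by density from $f\in M_0$ to $f\in L^p$. ∎

### Part (b)

Existence follows from the classical approximate-unit argument, as in [1]; compare [8].

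By (a) and its mirror image, $L^p$ is an $L^1$-bimodule. The associative laws pass from $L^1$ to $L^p$ by density if $p<\infty$, and by (7) if $p=\infty$. So every $f\in L^p$ defines a left, a right and a two-sided multiplier. Identity (7) also holds for $f\in L^p$, $x\in L^1$ and $y\in M_0$, by continuity in $f$, because $x\star y\in M_0\subset L^q$.

*Existence.* Let $T$ be a bounded left multiplier. Since $L^p=(L^q)^*$, a subnet of $(Tu_j)$ converges weak\* to some $f$ with $\|f\|_p\le\|T\|$. For $x\in L^1$ and $y\in M_0$,

$$\langle Tx,y\rangle=\lim_j\langle T(u_j\star x),y\rangle=\lim_j\langle Tu_j,x\star y\rangle=\langle f,x\star y\rangle=\langle f\star x,y\rangle .$$

Thus $Tx=f\star x$. By (a),

$$\|f\|_p\le\|T\|\le\|T\|_{\mathrm{cb}}\le\|f\|_p .$$

*Uniqueness.* Suppose that $f\star x=0$ for all $x\in L^1$. For $y\in M_0$, the net $u_j\star y$ is bounded in $M$ and tends to $y$ in $L^1$. Since $q<\infty$, it also tends to $y$ in $L^q$. Hence $\langle f,y\rangle=\lim_j\langle f\star u_j,y\rangle=0$, and $f=0$.

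*Two-sided multipliers.* Let $(T,T')$ be a bounded one. For all $x,y,z\in L^1$,

$$x\star T(y\star z)=T'(x)\star y\star z=x\star\big(T(y)\star z\big).$$

By the mirror image of uniqueness, $T$ is a left multiplier, so $T=f\star\cdot$ for some $f\in L^p$. Then $T'(x)\star y=(x\star f)\star y$ for all $y$, and so $T'(x)=x\star f$. Both maps have norm $\|f\|_p$. ∎

## 6. Remarks

**1. Co-amenability is needed in Theorem 1(b).** Take $M=\mathbb C^2$ with the uniform probability trace, $R=\mathrm{id}$ and $\Delta h=\tau(h)\,1\otimes1$. This is a quantum hypergroup, with $f\star x=\tau(f)\tau(x)1$. For $f=(2,0)$ we get $H_{\min}(T)=0$, whereas $H(f)=-\log2$.

**2. The case $p=1$.** On a co-amenable quantum hypergroup, a bounded left multiplier $T:L^1\to L^1$ is the pointwise limit of the convolutions by $Tu_j$. Theorem 2(a) therefore gives $\|T\|_{\mathrm{cb}}=\|T\|$ in this case too.

**3. The Lieb–Thirring inequality.** Let $X=\sum_i\lambda_iP_i$ be the spectral decomposition of a positive definite matrix, and take $B_i=r^{1/2}P_ir^{1/2}$ in Lemma 3. The result is

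$$\operatorname{Tr}\big(r^{\frac1{2p}}Xr^{\frac1{2p}}\big)^p\le\operatorname{Tr}(rX^p).$$

So Section 2 is also a short real-variable proof of the inequality of [12], for all real $p>1$.
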